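\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cS{\mathcal S}\def\cY{\mathcal Y}
\def\E{\mathsf E}\def\P{\mathsf P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\eps{\varepsilon}\def\d{\mathrm d}\def\e{\mathrm e}\def\ii{\mathrm i}
\def\one{\mathbf 1}\def\dist{\operatorname{dist}}

\title[A change of variable formula for arbitrary stopping sets]
{A change of variable formula for optimal stopping with no conditions on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

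\begin{abstract}
We prove It\^o's formula for a spatially Lipschitz function $U$ that dominates a smooth gain $G$, is a supersolution where $U>G$, and satisfies smooth fit. The stopping set $\{U=G\}$ is an arbitrary closed set, the diffusion may be degenerate, and it may spend positive time on the boundary. The diffusion coefficient only needs a modulus of continuity $h$ with $\int_0^1h^{-2}=\infty$. For concave $h$ this condition is also necessary, in every dimension $m\ge2$. A second formula, for functions with no obstacle, extends the theorem of Cai and De Angelis from monotonic surfaces to arbitrary closed interfaces.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when smooth fit is enough to justify It\^o's formula for $U(t,X_t)$. Here $X$ is an $m$-dimensional diffusion perturbed by a process of bounded variation, and $U$ is the value function of an optimal stopping problem, or a candidate for it. Such a function is usually smooth in the continuation set $\cC$ and equals the gain $G$ on the stopping set $\cD$. Two obstacles arise in applications:
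\begin{itemize}
\item[(i)] near $\partial\cC$ one controls the generator applied to $U$, but not the individual derivatives in it;
\item[(ii)] almost nothing is known in advance about $\partial\cC$, not even that it is a graph or a null set.
\end{itemize}
We show that neither matters if the diffusion coefficient satisfies the Yamada--Watanabe condition, and that this condition cannot be weakened.

Let us describe the closest earlier results. The It\^o--Krylov formula \cite{Kry} needs Sobolev regularity across $\partial\cC$. Peskir's formulae \cite{Pe05,Pe07} need a continuous boundary that yields a semimartingale when composed with $X$. Cai and De Angelis \cite{CDA} overcame (i) for $U\in C^1$. They assume that $\partial\cC$ is a surface monotonic in each variable, that $X$ spends no time on it, and that the diffusion matrix is locally Lipschitz. De Angelis, Livieri and Ghio \cite{DLG} recently relaxed the assumptions on the time derivative and the second derivative, in a problem with one diffusive coordinate and a monotonic boundary. The chain rules of \cite{GR,CR} apply once $U$ is known to be a suitable limit of classical solutions.

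For the Snell envelope itself, Jacka \cite{Ja} showed that the expected decomposition can fail because of a local time, and gave conditions under which that local time vanishes. Jacka and Norgilas \cite{JN} proved that the compensator is absolutely continuous with respect to the decreasing part of the gain, and Lamberton and Terenzi \cite{LT} proved that the local time vanishes in the Heston model. These results use the fact that $U$ is a value function, which we do not assume.

The analytic relatives of our results are the theorems of Rad\'o type, which say that a level set or a critical set is removable for $C^1$ solutions of a PDE. See Kr\'al \cite{Kr}, Juutinen and Lindqvist \cite{JL} and Takimoto \cite{Ta}, and, for subharmonic functions, Gardiner and Sj\"odin \cite{GS} and Dinew and Dinew \cite{DD}. From this literature we take the observation that a test function with non-zero gradient cannot touch at a critical point. We also use inf-convolution and doubling of variables \cite{CIL,Is}, and the averaging over scales of Yamada and Watanabe \cite{YW}. The additional ingredient is a penalisation that is flat near the origin. It makes the approximations vanish near $\cD$ and concentrates the error on a single scale.

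Section \ref{sec:main} contains the statements and Section \ref{sec:appl} an application. The formulae are proved in Section \ref{sec:proof} and the counterexample is built in Section \ref{sec:counter}.

\section{Setting and main results}\label{sec:main}

We use the dynamics of \cite{CDA}. On a filtered probability space satisfying the usual conditions, let $B$ be an $m$-dimensional Brownian motion and $A$ an adapted c\`adl\`ag process of bounded variation, with continuous part $A^c$. Let $X$ be any solution of
\begin{equation}\label{sde}
\d X^i_t=\alpha^i(t,X_{t-})\d t+\sum_{j=1}^m\sigma^{ij}(t,X_{t-})\d B^j_t+\gamma^i(t,X_{t-})\d A^i_t,\qquad i=1,\dots,m.
\end{equation}
The coefficients are Borel. Almost surely, $|\alpha|+|\sigma|^2$ is locally $\d t$-integrable and $|\gamma^i|$ is locally $\d|A^i|$-integrable along the path. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. The symbols $\nabla$ and $D^2$ refer to the space variable. We set
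\[
\beta:=\sigma\sigma^\top,\qquad \cA V:=V_t+\tfrac12\sum_{i,j}\beta^{ij}V_{x_ix_j}.
\]

Call $V:\R_+\times\R^m\to\R$ \emph{admissible} if it is continuous, Lipschitz in $x$ on compact subsets of $\R_+\times\R^m$, and has partial derivatives $V_{x_i}$ everywhere. For such $V$ define the continuous process
\begin{equation}\label{R}
\begin{aligned}
R^V_t:={}&V(t,X_t)-V(0,X_0)-\int_0^t(\alpha\cdot\nabla V)(u,X_{u-})\d u-\sum_{i}\int_0^t(\gamma^iV_{x_i})(u,X_{u-})\d A^{c,i}_u\\
&-\sum_{0<u\le t}\big(V(u,X_u)-V(u,X_{u-})\big)-\sum_{i,j}\int_0^t(V_{x_i}\sigma^{ij})(u,X_{u-})\d B^j_u .
\end{aligned}
\end{equation}
The classical It\^o formula states that $R^V_t=\int_0^t\cA V(u,X_u)\d u$ when $V\in C^{1,2}$.

\begin{theorem}\label{thm:main}
Let $G\in C^{1,2}(\R_+\times\R^m)$, let $U\ge G$ be continuous, and set $\cC:=\{U>G\}$ and $\cD:=\{U=G\}$. Suppose that:
\begin{enumerate}[label=\textbf{A.\arabic*}]
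\item\label{A1} We have $\beta=\varsigma\varsigma^\top$ for a locally bounded matrix function $\varsigma$ (for instance $\sigma$ or $\beta^{1/2}$). For each compact $K$ there is a non-decreasing $h:(0,\infty)\to(0,\infty)$ with $\int_0^1h^{-2}(r)\d r=\infty$ and
\[
|\varsigma(t,x)-\varsigma(t,y)|\le h(|x-y|)\qquad\text{for distinct }(t,x),(t,y)\in K.
\]
\item\label{A2} $U\in C^{1,2}(\cC)$. For each compact $K$, $U$ is Lipschitz in $x$ on $K$ and $\cA U$ is bounded from above on $K\cap\cC$.
\item\label{A3} (Smooth fit.) The partial derivatives $U_{x_i}$ exist at each point of $\partial\cC$, where they then equal $G_{x_i}$.
\end{enumerate}
Then, $\P$-a.s.\ for all $t\ge0$, the following integral converges absolutely and
\begin{equation}\label{ito}
R^U_t=\int_0^t\big(\one_{\cC}\,\cA U+\one_{\cD}\,\cA G\big)(u,X_u)\,\d u .
\end{equation}
\end{theorem}

Nothing is assumed about the geometry of $\cD$ or the time spent on $\partial\cC$. On $\partial\cC$ the gradient need not be continuous and $U_t$ need not exist. Condition \ref{A1} holds if $\beta$ is locally Lipschitz, because
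\begin{equation}\label{sqrt}
\|P^{1/2}-\tilde P^{1/2}\|\le\|P-\tilde P\|^{1/2}
\end{equation}
for non-negative definite matrices \cite[Thm.\ X.1.1]{Bh}. Tanaka's formula shows that \ref{A3} cannot be omitted. The next theorem shows that \ref{A1} is optimal.

\begin{theorem}\label{thm:sharp}
Let $m\ge2$. Let $h$ be continuous, concave and non-decreasing on $\R_+$, with $h(0)=0$ and $\int_0^1h^{-2}(r)\d r<\infty$. There exist
\begin{itemize}
\item bounded time-independent coefficients $\alpha,\sigma$ with $|\sigma(x)-\sigma(y)|\le Ch(|x-y|)$,
\item a weak solution $X$ of \eqref{sde} with $A\equiv0$, and
\item a non-negative $U\in C^1(\R^m)$ satisfying \ref{A2} and \ref{A3} with $G=0$,
\end{itemize}
such that \eqref{ito} fails. Moreover, $\cA U$ is bounded on $\cC$ and $X$ spends no time in $\cD$.
\end{theorem}

The theorem of \cite{CDA} involves no obstacle. In that generality we prove the following.

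\begin{theorem}\label{thm:inter}
Let $\cS\subset\R_+\times\R^m$ be any closed set. Suppose that, for each compact $K$ and some constant $c_K$:
\begin{enumerate}[label=\textbf{B.\arabic*}]
\item\label{B1} \ref{A1} holds with $h(r)=c_K\sqrt r$;
\item\label{B2} $U\in C^1(\R_+\times\R^m)$, $U$ is $C^{1,2}$ off $\cS$, and $L:=\sum_{i,j}\beta^{ij}U_{x_ix_j}$ is bounded on $K\setminus\cS$;
\item\label{B3} $|\nabla U(t,x)-\nabla U(t,y)|\le c_K|x-y|$ whenever $t>0$ and $(t,x),(t,y)\in K\cap\cS$.
\end{enumerate}
Then $R^U$ has locally Lipschitz paths, and its derivative is $\cA U(u,X_u)$ for a.e.\ $u$ such that $(u,X_u)\notin\cS$. In particular, if $\P((t,X_{t-})\in\cS)=0$ for a.e.\ $t$, then
\begin{equation}\label{ito2}
R^U_t=\int_0^t\big(U_t+\tfrac12\one_{\cS^c}L\big)(u,X_u)\,\d u .
\end{equation}
\end{theorem}

\begin{remark}[The theorem of Cai and De Angelis]
Theorem 2.1 of \cite{CDA} is the identity \eqref{ito2} for $\cS=\partial\cD$, where $\cD=\{x_1\le b(t,x_2,\dots,x_m)\}$ is closed and $b$ is non-increasing or non-decreasing in each variable. It assumes \ref{B2}, zero occupation time, that $\beta$ is locally Lipschitz, and that $D^2U$ extends continuously from the interior of $\cD$ to $\cD$.

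It is a special case of Theorem \ref{thm:inter}. Indeed, \eqref{sqrt} gives \ref{B1}. By monotonicity there is a closed orthant $O\subset\R^{1+m}$ with $(\cD+O)\cap\{t\ge0\}\subset\cD$. Given $(t,x),(t,y)\in\cD$ with $t>0$, take coordinatewise maxima or minima to find $z$ with $(0,z-x),(0,z-y)\in O$ and $|z-x|,|z-y|\le|x-y|$. After a small shift into the interior of $O$, the segments from $(t,x)$ and $(t,y)$ to $(t,z)$ lie in the interior of $\cD$. There $D^2U$ is bounded on bounded sets, and \ref{B3} follows.
\end{remark}

\begin{remark}[Condition \ref{B3} is sharp]
Monotonicity cannot simply be deleted from \cite{CDA}, and \ref{B3} cannot be replaced by a H\"older condition of any order $\theta<1$. Let $\mu$ be the natural measure on a symmetric Cantor set $\cK\subset\R$ of dimension $\theta$, and let $g''=\mu$. Let $b$ be the indicator of the union of $\cK$ and its gaps of odd generation. Take $\cD=\{x_1\le b(x_2)\}$ and $U=\chi(x_1)g(x_2)$, where $0\le\chi\in C_c^\infty(0,1)$ is non-zero. Let $X$ be a planar Brownian motion.

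Then $\nabla U$ is locally $\theta$-H\"older and $\partial\cD$ is a null set containing $[0,1]\times\cK$. Off $\partial\cD$ the function $U$ is smooth, $U_{x_2x_2}=0$, and $D^2U$ extends continuously to the plane. However, the It\^o--Tanaka formula adds to \eqref{ito2} the non-zero term $\frac12\int\mu(\d a)\int_0^t\chi(X^1_u)\d\ell^a_u$, where $\ell^a$ is the local time of $X^2$.
\end{remark}

\begin{remark}[Localisation]\label{rem:loc}
The proofs are local in time, so $\R_+$ may be replaced by $[0,T)$. In Theorem \ref{thm:main} it suffices that $G$ be $C^{1,2}$ in a neighbourhood of $\cD$. To see this, replace $G$ by $\chi G+(1-\chi)(U-1)$, where the smooth function $0\le\chi\le1$ is supported in that neighbourhood and equals $1$ near $\cD$.
\end{remark}

\begin{remark}[What is not settled]
Theorem \ref{thm:sharp} shows that the exponent $1/2$ in \ref{B1} cannot be lowered. We do not know whether \ref{B1} can be relaxed to \ref{A1}. Also, Theorem \ref{thm:sharp} does not cover $m=1$, and its drift is discontinuous.
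\end{remark}

In \cite{DLG} the equation in $\cC$ holds only in a weak sense. This situation is covered too.

\begin{corollary}\label{cor:weak}
Suppose that $\beta$ is locally Lipschitz in $(t,x)$ and that $X_t$ has a density for a.e.\ $t$. Then Theorem \ref{thm:main} remains true if $U\in C^{1,2}(\cC)$ is replaced by the following: $\nabla U$ is continuous on $\cC$, and the distribution $\cA U$ on $\cC$ is a function which is bounded on $K\cap\cC$ for each compact $K$.
\end{corollary}

\section{Applications in optimal stopping}\label{sec:appl}

Let $A\equiv0$, $X_0=x$ and $T<\infty$. Suppose that \ref{A1} holds and that $\alpha$ and the discount rate $r(t,x)$ are locally bounded. Put $\Pi_t:=\int_0^tr(u,X_u)\d u$ and $\cL V:=\cA V+\alpha\cdot\nabla V-rV$. Theorem \ref{thm:main} gives a hedging formula, a verification theorem and the early exercise premium representation, with no study of the free boundary.

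\begin{proposition}
Let $U\ge G$ be continuous functions on $[0,T]\times\R^m$ that agree at $t=T$. For $t<T$, suppose that $G$ is $C^{1,2}$ near $\cD$, that $U$ is admissible, and that $U\in C^{1,2}(\cC)$ with $\cL U=0$ in $\cC$. Then, for $t<T$,
\begin{equation}\label{hedge}
\e^{-\Pi_t}U(t,X_t)=U(0,x)+\int_0^t\e^{-\Pi_u}(\one_\cD\cL G)(u,X_u)\d u+\int_0^t\e^{-\Pi_u}(\nabla U^\top\sigma)(u,X_u)\d B_u .
\end{equation}
If also $\cL G\le0$ on $\cD$ and $\E[\sup_{t\le T}\e^{-\Pi_t}|U(t,X_t)|]<\infty$, then
\[
U(0,x)=\sup_{\tau\le T}\E\big[\e^{-\Pi_\tau}G(\tau,X_\tau)\big]
=\E\Big[\e^{-\Pi_T}G(T,X_T)-\int_0^T\e^{-\Pi_u}(\one_\cD\cL G)(u,X_u)\d u\Big],
\]
and the first entry time $\tau_*$ of $(t,X_t)$ into $\cD$ is optimal.
\end{proposition}

\begin{proof}
In $\cC$ we have $\cA U=rU-\alpha\cdot\nabla U$, so \ref{A2} holds. Theorem \ref{thm:main}, Remark \ref{rem:loc} and the product rule give \eqref{hedge}. Take expectations at $\tau\wedge\tau_n$, where $\tau_n\uparrow T$ is a localising sequence, and use dominated and monotone convergence. For general $\tau$ this gives $U(0,x)\ge\E[\e^{-\Pi_\tau}G(\tau,X_\tau)]$, with equality for $\tau=\tau_*$. The choice $\tau=T$ gives the last expression.
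\end{proof}

\section{Proofs of the change of variable formulae}\label{sec:proof}

Fix $T,R>0$ and set
\[
Q:=[0,T]\times\bar B_R,\qquad Q':=[0,T+1]\times\bar B_{R+1},\qquad\Omega_R:=\Big\{\sup_{u\le T}|X_u|\le R\Big\},
\]
where $\bar B_R$ is the closed ball of radius $R$ about the origin. It suffices to work on $\Omega_R$ and at fixed times $t\le T$. There $R^V_t$ only depends on $V$ and $\nabla V$ on $Q$.

\begin{lemma}\label{lem:stab}
Let $V_n$ and $V$ be admissible near $Q$. Suppose that $V_n\to V$ and $\nabla V_n\to\nabla V$ pointwise on $Q$, and that $\sup_n\sup_Q|\nabla V_n|<\infty$. Then $R^{V_n}_t\to R^V_t$ in probability on $\Omega_R$.
\end{lemma}

\begin{proof}
Dominated convergence applies to the two Stieltjes integrals in \eqref{R}. It applies to the sum because the terms are bounded by $C|\Delta X_u|$, which is summable. It also shows that the quadratic variation of the difference of the stochastic integrals tends to zero on $\Omega_R$.
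\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $W:=U-G\ge0$ and $f:=\cA W$ on $\cC$. Then $W=0$ and $\nabla W=0$ on $\cD$. Since $V\mapsto R^V$ is linear, we must show that
\begin{equation}\label{goal}
R^W_t=\int_0^t(\one_\cC f)(u,X_u)\d u .
\end{equation}
Multiplying $W$ by a constant, we may assume that it is $\frac1{16}$-Lipschitz in $x$ on $Q'$. Choose $\Lambda$ with $|\varsigma|\le\Lambda$ on $Q'$ and $f\le\Lambda$ on $Q'\cap\cC$. Let $h$ be the modulus given by \ref{A1} for $Q'$.

Fix a smooth convex $\phi$ with $\phi=0$ on $(-\infty,1]$ and $\phi'=1$ on $[2,\infty)$. Set $\phi_c(r):=c\phi(r/c)$ for $c>0$. Then $0\le\phi_c'\le1$, and $|\phi_c(r)-r|\le2c$ for $r\ge0$.

\medskip
\emph{Step 1: an inf-convolution.} For $0<\eps<1/8$ define the $C^2$ function
\[
\psi(z):=\eps\big((|z|/\eps-1)^+\big)^3 .
\]
Direct calculation gives
\begin{equation}\label{psi}
|\nabla\psi|=3(\psi/\eps)^{2/3},\qquad\|D^2\psi\|\le6\eps^{-4/3}\psi^{1/3}.
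\end{equation}
On $[0,T+1]\times\bar B_{R+1/2}$ let
\[
w(s,z):=\min_{|y-z|\le2\eps}\big\{W(s,y)+\psi(z-y)\big\}.
\]
This function is continuous and $\frac1{16}$-Lipschitz in $z$, and $(W-\eps/8)^+\le w\le W$.

Any minimiser $y$ satisfies $\psi(z-y)\le W(s,z)-W(s,y)\le\eps/8$, so $|z-y|\le3\eps/2$. The constraint is therefore inactive and $\nabla W(s,y)=\nabla\psi(z-y)$. If $(s,y)\in\cD$, then $\nabla\psi(z-y)=0$, and so $w(s,z)=0$ by \eqref{psi}. Hence
\begin{equation}\label{inC}
w(s,z)>0\quad\Longrightarrow\quad(s,y)\in\cC\ \text{ for every minimiser }y.
\end{equation}
Where $w(s,\cdot)$ is differentiable, its gradient is $\nabla\psi(z-y)$. Since $\psi(z-y)\le w(s,z)$, we get
\begin{equation}\label{grad}
|\nabla w|\le3(w/\eps)^{2/3}\quad\text{a.e.}
\end{equation}

\medskip
\emph{Step 2: a differential inequality.} Let $w^\delta(t,x)$ be the average of $w$ against a smooth mollifier supported in
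\[
N_\delta(t,x):=\{(s,z):t\le s\le t+\delta,\ |z-x|\le\delta\},
\]
and put
\[
e_\eps:=3\,h(2\eps)^2\,\eps^{-4/3}\,W^{1/3}.
\]
Fix $c>0$. We claim that, for all small $\delta$,
\begin{equation}\label{key}
\cA w^\delta\le\Lambda+\tfrac12+e_\eps\qquad\text{on }Q\cap\{w^\delta\ge c\}.
\end{equation}

Let $\Xi$ be the set of all $(s,y)$ such that $y$ is a minimiser for some $(s,z)$ with $w(s,z)\ge c/2$. It is compact, and $\Xi\subset\cC$ by \eqref{inC}. Thus $W_t$ and $D^2W$ are uniformly continuous near $\Xi$.

Fix $(t,x)\in Q$ with $w^\delta(t,x)\ge c$, and let $\xi_1,\dots,\xi_m$ be the columns of $\varsigma(t,x)$. For $\lambda>0$ define an operator with constant coefficients by
\[
\cA_\lambda g(s,z):=\frac{g(s+\lambda^2,z)-g(s,z)}{\lambda^2}+\sum_{k=1}^m\frac{g(s,z+\lambda\xi_k)+g(s,z-\lambda\xi_k)-2g(s,z)}{2\lambda^2}.
\]
Take $(s,z)\in N_\delta(t,x)$ and a minimiser $y$ for $(s,z)$. If $\delta$ is small, uniformly in $(t,x)$, then $(s,y)\in\Xi$, $(t,y)\in\cC$ and $|x-y|\le2\eps$. Let $\zeta_k$ be the columns of $\varsigma(t,y)$. For small $\lambda$ we may use $y$ as a competitor for $w(s+\lambda^2,z)$, and $y\pm\lambda\zeta_k$ as a competitor for $w(s,z\pm\lambda\xi_k)$. Taylor's formula then gives
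\[
\cA_\lambda w(s,z)\le W_t(s,y)+\tfrac12\sum_k\zeta_k^\top D^2W(s,y)\zeta_k+\tfrac12\|D^2\psi(z-y)\|\sum_k|\xi_k-\zeta_k|^2+o(1)
\]
as $\lambda\to0$, uniformly in $(s,z)$.

The first two terms add up to $f(t,y)\le\Lambda$, plus an error that vanishes uniformly as $\delta\to0$. By \ref{A1}, \eqref{psi} and $\psi(z-y)\le W(s,z)$, the third term is at most $e_\eps(s,z)$. This is uniformly close to $e_\eps(t,x)$ for small $\delta$. Finally, $\cA_\lambda$ commutes with mollification and $\cA_\lambda w^\delta(t,x)\to\cA w^\delta(t,x)$ as $\lambda\to0$. This proves \eqref{key}.

\medskip
\emph{Step 3: cutting off and gluing.} The function $v:=\phi_c(w^\delta)$ is smooth, and
\[
\cA v=\phi_c'(w^\delta)\,\cA w^\delta+\tfrac12\phi_c''(w^\delta)\,|\varsigma^\top\nabla w^\delta|^2 .
\]
Where the last term is non-zero we have $w^\delta\le2c$, so $w\le3c$ on $N_\delta$ if $\delta$ is small. By \eqref{grad} this term is at most $C\Lambda^2c^{1/3}\eps^{-4/3}$. Choose $c<\eps/32$ so that this bound is below $1/2$, and then choose $\delta$ small. On $Q$ we obtain
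\begin{equation}\label{v}
|v-W|\le\tfrac\eps4,\qquad|\nabla v|\le\tfrac1{16},\qquad v=0\ \text{ on }\{W<c/2\},\qquad\cA v\le\Lambda+1+e_\eps .
\end{equation}

Now set
\[
V_\eps:=2v-\phi_\eps(2v-W).
\]
This function vanishes near $\cD$, so it is $C^{1,2}$. On $\{W\ge3\eps\}$ we have $2v-W>2\eps$, so there $V_\eps-W$ is a constant of size at most $2\eps$. With $p:=\phi_\eps'(2v-W)\in[0,1]$, convexity of $\phi_\eps$ gives, in $\cC$,
\[
\nabla V_\eps=2(1-p)\nabla v+p\nabla W,\qquad\cA V_\eps\le2(1-p)\cA v+pf .
\]
Thus $|\nabla V_\eps|\le1/8$ on $Q$, and $(V_\eps,\nabla V_\eps)\to(W,\nabla W)$ pointwise on $Q$ as $\eps\to0$. Moreover,
\begin{equation}\label{Veps}
\cA V_\eps\le f\one_{\{W\ge3\eps\}}+2(\Lambda+1+e_\eps)\one_{\{0<W<3\eps\}}\qquad\text{on }Q.
\end{equation}

\medskip
\emph{Step 4: choice of scales.} Let $\mathcal E_\eps:=\int_0^T(e_\eps\one_{\{0<W<3\eps\}})(u,X_u)\d u$. For every $a>0$ we have $3a^{1/3}\int_{a/3}^\infty\eps^{-4/3}\d\eps=3^{7/3}$. Fubini's theorem therefore yields
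\[
\int_0^{1/8}\E[\mathcal E_\eps]\,\frac{\d\eps}{h(2\eps)^2}\le3^{7/3}\,T .
\]
Since $\int_0^1h^{-2}=\infty$, there is a sequence $\eps_n\downarrow0$ with $\E[\mathcal E_{\eps_n}]\to0$. Apply the classical formula to $V_{\eps_n}$ and use \eqref{Veps}, Lemma \ref{lem:stab} and monotone convergence. On $\Omega_R$ this gives
\[
R^W_t\le\int_0^t(\one_\cC f)(u,X_u)\d u .
\]
The left-hand side is finite and $f\le\Lambda$, so the integral converges absolutely.

For the reverse inequality, note that $\phi_c(W)\in C^{1,2}$ and $\cA\phi_c(W)\ge\phi_c'(W)f$. As $c\to0$ we have $\phi_c'(W)\to\one_\cC$. Lemma \ref{lem:stab} and dominated convergence now complete the proof of \eqref{goal}.\qed

\subsection{Proof of Corollary \ref{cor:weak}}

Define $W$ and $f$ as above. Denote mollification by a superscript $\delta$, and let $\eta_\delta$ be the mollifier based at $(t,x)$. Integration by parts gives
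\[
(\cA W^\delta-f^\delta)(t,x)=-\tfrac12\sum_{i,j}\int\big(W_{x_j}-W_{x_j}(t,x)\big)\,\partial_{x_i}\big[(\beta^{ij}(t,x)-\beta^{ij})\eta_\delta\big].
\]
The last factor is bounded in $L^1$, so this expression tends to zero locally uniformly in $\cC$.

Let $(\chi_k)$ be a locally finite smooth partition of unity on $\cC$ with compact supports. Set $W_n:=\sum_k\chi_kW^{\delta_{k,n}}$ on $\cC$ and $W_n:=0$ on $\cD$. Since $W_n-W=\sum_k\chi_k(W^{\delta_{k,n}}-W)$, we can choose $\delta_{k,n}\le1/n$ so small that, in $\cC$,
\[
|W_n-W|\le\frac W{2n},\qquad|\nabla W_n-\nabla W|\le\frac1n,\qquad\Big|\cA W_n-\sum_k\chi_kf^{\delta_{k,n}}\Big|\le\frac1n .
\]
Theorem \ref{thm:main} applies to $W_n$, with gain $0$ and the same set $\cC$. Also $\cA W_n\to f$ a.e.\ in $\cC$, boundedly on bounded sets. The existence of densities and Lemma \ref{lem:stab} give \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{thm:inter}}

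Choose $\Lambda\ge1$ that bounds $|U_t|$, $|\nabla U|$, $|\varsigma|$ and $|L|$ on $Q'$ (the last one off $\cS$), and also $c_{Q'}$ and $c_{Q'}^2$. For $\eps<1/(8\Lambda)$ and $|z|\le R+\frac12$ set
\[
w(t,z):=\min_{|y|\le R+1}\Big\{U(t,y)+\frac{|z-y|^2}{2\eps}\Big\}.
\]
Minimisers satisfy $|z-y|\le2\Lambda\eps$. They are therefore interior, and $z-y=\eps\nabla U(t,y)$. The function $w$ is $\Lambda$-Lipschitz in $t$ and semiconcave in $z$. Where it is differentiable in $z$, the minimiser $y(z)$ is unique and $\nabla w(t,z)=\nabla U(t,y(z))$.

We use the following standard facts \cite[Ch.\ 6]{EG}. A semiconcave function has a second order expansion almost everywhere. Its Hessian $D^2w$ is a.e.\ the approximate differential of $\nabla w$. Its distributional Hessian is $D^2w\,\d z$ plus a non-positive singular measure.

Fix $(t,x)\in Q$ with $t>0$, and consider points $z$ with $|z-x|\le\eps$ at which $w(t,\cdot)$ has a second order expansion. If $(t,y(z))\notin\cS$, the competitors of Step 2 above give
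\[
\sum_{i,j}\beta^{ij}(t,x)w_{z_iz_j}(t,z)\le L(t,y(z))+\frac{|\varsigma(t,x)-\varsigma(t,y(z))|^2}{\eps}\le\Lambda+\Lambda(1+\Lambda).
\]
Let $E$ be the set of the remaining points. For $z,z'\in E$, \ref{B3} gives
\[
|\nabla w(t,z)-\nabla w(t,z')|\le\Lambda|y(z)-y(z')|\le\Lambda|z-z'|+\Lambda\eps|\nabla w(t,z)-\nabla w(t,z')| .
\]
Hence $\nabla w$ is $2\Lambda$-Lipschitz on $E$, and $\|D^2w\|\le2\Lambda$ a.e.\ on $E$.

It follows that the spatial mollification $v$ of $w$ at scale $\eps$ satisfies $\sum_{i,j}\beta^{ij}v_{x_ix_j}\le3\Lambda^3$ on $Q\cap\{t>0\}$. The Hessian of $v$ is jointly continuous. Mollifying in time at a small enough scale, we get a smooth $V_\eps$ with $\cA V_\eps\le C$ on $Q\cap\{t>0\}$, where $C$ does not depend on $\eps$. By continuity of $\nabla U$ we have $(V_\eps,\nabla V_\eps)\to(U,\nabla U)$ uniformly on $Q$. Lemma \ref{lem:stab} gives $R^U_t-R^U_s\le C(t-s)$ on $\Omega_R$ for $s\le t\le T$. The same holds for $-U$, so $R^U$ is locally Lipschitz.

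Finally, cover $\cS^c$ by countably many open sets $O_k$, and choose $U_k\in C^{1,2}$ with $U_k=U$ on $O_k$. The process $R^U-R^{U_k}$ is constant on time intervals during which $(u,X_u)\in O_k$. By right-continuity of $X$, the right derivative of $R^U$ is $\cA U(u,X_u)$ for a.e.\ $u$ with $(u,X_u)\notin\cS$.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:counter}

Adding idle coordinates, we may take $m=2$ and identify $\R^2$ with $\mathbb C$. We construct $U$ and $X$ so that $U(X)$ is a time change of a reflecting Brownian motion. As $X$ approaches a Cantor set, it moves along segments on which $U$ is affine with smaller and smaller slope. An operator is fitted to a Cantor set in a different way in \cite{DM}. The final time change is of the kind used by Engelbert and Schmidt \cite{ES}.

Let $I(r):=\int_0^rh^{-2}$, so that $r\le I(r)h(r)^2$. Put $u_n:=(1+\ii)^n$, $N_n:=16^n$ and $\rho_0=y_0:=1$. Choose $\rho_n\downarrow0$ so fast that, for $n\ge1$,
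\begin{equation}\label{par}
y_n:=\sqrt{\rho_n}\,h(\rho_n)\le\frac{y_{n-1}}{100N_n},\qquad I(\rho_n)\le16^{-n}.
\end{equation}
Then $\rho_n\le y_n$ and $y_n/h(\rho_n)^2\le4^{-n}$ for $n\ge1$.

\medskip
\emph{Step 1: a Cantor set and a $C^1$ function.} Let $\cP_0:=\{0\}$. Each $c\in\cP_{n-1}$ has the children $c'=c+\ii ky_nu_{n-1}$, for integers $|k|\le N_n$. These children form $\cP_n$. Centres are regarded as labelled by their generation. For $c\in\cP_n$ let
\[
z_c(x):=(x-c)/u_n,\qquad\Delta_c:=\{|z_c|\le y_n/4\},\qquad\Delta_c':=\{|z_c|\le y_n/8\},
\]
with both discs equal to $\mathbb C$ if $n=0$. The coordinates of a parent $c\in\cP_{n-1}$ and its child $c'$ are related by
\begin{equation}\label{coord}
z_c=\ii ky_n+(1+\ii)z_{c'} .
\end{equation}
So the discs of one generation are disjoint, and $\Delta_{c'}\subset\{|z_c|\le y_{n-1}/50\}\subset\Delta_c'$. Put $\Delta^n:=\bigcup_{c\in\cP_n}\Delta_c$ and $\cK:=\bigcap_n\Delta^n$.

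Fix a smooth $\zeta:\R_+\to[0,1]$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Define
\[
F_0(x):=\operatorname{Re}x,\qquad F_n:=F_{n-1}+\sum_{c\in\cP_n}\zeta(|z_c|/y_n)\operatorname{Im}z_c .
\]
By \eqref{coord} and induction, $F_n=\operatorname{Re}z_c$ on $\Delta_c'$ and $|F_n|\le\sqrt2\,y_n/4$ on $\Delta_c$, for $c\in\cP_n$ and $n\ge1$. Also
\[
|F_n-F_{n-1}|\le y_n/4,\qquad|\nabla(F_n-F_{n-1})|\le C2^{-n/2},\qquad|D^3F_n|\le Cy_n^{-2}.
\]
Hence $F:=\lim F_n$ is $C^1$ and Lipschitz, and it is smooth off $\cK$. On $\cK$ we have $|\nabla F_n|=2^{-n/2}$, so $F=0$ and $\nabla F=0$ there. Since $|F|<y_{n+1}/2$ on $\Delta^{n+1}$, we have $F=F_n$ on $\{|F|\ge y_{n+1}/2\}$.

For $c\in\cP_n$ write $z_c=a+\ii b$, $y=y_{n+1}$ and $N=N_{n+1}$. We attach three kinds of segments to $c$:
\begin{itemize}
\item the \emph{axis}: $b=0$ and $y\le|a|\le2y_n$, where $2y_0$ is to be read as $\infty$;
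\item the \emph{rungs}: $b\in y\Z$, $|b|<Ny$ and $y\le|a|\le Ny$;
\item the \emph{return segments}: $|a|\in\{2y,Ny\}$ and $|b|\le(N+2)y$.
\end{itemize}
Let $\Gamma_n$ be the union of all axes and rungs of generation $n$. These are parallel to $u_n$.

On each of these segments, $F=F_n=a$. Indeed, rungs and return segments lie in $\Delta_c'$. For $n\ge1$ the axis lies in the inner disc of the parent, where $F_{n-1}=a-b$. It also stays at distance at least $y_n/2$, in the coordinate $z_c$, from the siblings of $c$. So $F_n=a$ on the axis too. Finally, all these segments miss $\Delta^{n+1}$, because $|F_n|<y$ there.

\medskip
\emph{Step 2: the coefficients.} Let
\[
\cY:=\{0\}\cup\{y_n,\,2y_n,\,N_ny_n:n\ge1\},\qquad d(x):=\dist(|F(x)|,\cY),
\]
and $M:=10\operatorname{Lip}(F)\ge10$. Define
\[
s_n(x):=h\Big(\big[\rho_n\wedge d(x)-M\dist(x,\Gamma_n)\big]^+\Big),\qquad\sigma:=\sum_{n\ge0}s_n\,\frac{u_n}{|u_n|}.
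\]
We regard the vector $\sigma$ as a matrix with zero second column.

The sets $\{s_n>0\}$ are disjoint. To see this, suppose $s_n(x)>0$ and let $x'\in\Gamma_n$ be nearest to $x$. Then $|x-x'|<d(x)/10$ and $|F(x)-F(x')|<d(x)/10$. So $|F(x)|$ and $|F(x')|$ lie in the same component of $\R_+\setminus\cY$, and $y_{n+1}<|F(x)|<2y_n$.

If also $s_k(x)>0$ with $k>n$, then $k=n+1$ and $y<|F(x)|<2y$, where $y=y_{n+1}$. Let $x''\in\Gamma_{n+1}$ be nearest to $x$, so that $|x'-x''|<d(x)/5<y$. Let $c\in\cP_n$ be the centre to which $x'$ is attached, so that $z_c(x')=a+\ii b$ with $b\in y\Z$. The point $x''$ lies on an axis, and it lies in $\Delta_c$, so this is the axis of a child of $c$. By \eqref{coord}, $\operatorname{Im}z_c(x'')-\operatorname{Re}z_c(x'')\in y\Z$. Therefore
\[
|x'-x''|\ge\frac{\dist(a,y\Z)}{\sqrt2}=\frac{d(x')}{\sqrt2}\ge\frac{0.9\,d(x)}{\sqrt2},
\]
which is a contradiction.

Disjointness and concavity of $h$ give $|\sigma|\le h(1)$ and $|\sigma(x)-\sigma(x')|\le Ch(|x-x'|)$. On $\Gamma_n$ we have $\sigma=h(\rho_n\wedge d)\,u_n/|u_n|$, and $\sigma=0$ on the return segments. The return segments are pairwise disjoint. On each of them, let $\alpha$ be the unit tangent vector pointing towards $b=0$. Let $\alpha:=0$ at their midpoints and everywhere else.

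\medskip
\emph{Step 3: the function $U$.} With $\Delta^{-1}:=\mathbb C$, the set
\[
E:=\cK\cup\bigcup_{n\ge0}\big(\Delta^{n-1}\cap\{|F|\ge y_{n+1}\}\big)
\]
is closed and meets $\{F=0\}$ only in $\cK$. It contains $\{\sigma\ne0\}$ and all the segments of Step 1. Take a smooth $\vartheta\ge0$ whose zero set is $E$, and put
\[
U:=\sqrt{F^2+\vartheta^2}.
\]
Then $\cD=\{U=0\}=\cK$ and $U$ is smooth off $\cK$. The bounds $U\le|F|+\vartheta$ and $|\nabla U|\le|\nabla F|+|\nabla\vartheta|$ show that $U\in C^1$.

On $E\setminus\cK$ the functions $U$ and $|F|$ agree to second order. So on $\{s_n>0\}$ we have $\cA U=\pm\frac12s_n^2\,\partial_n^2F_n$, where $\partial_n$ is the derivative in the direction $u_n/|u_n|$. Since $F_n$ is affine along each segment of $\Gamma_n$, we have $\partial_n^2F_n=0$ on $\Gamma_n$. Therefore $\cA U=0$ on $\Gamma_n$. On $\{s_n>0\}$, the bound on $D^3F_n$ and \eqref{par} give
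\[
|\cA U|\le Ch(\rho_n)^2\rho_n\,y_n^{-2}\le C.
\]
Elsewhere in $\cC$ we have $\sigma=0$ and $\cA U=0$. Thus \ref{A2} and \ref{A3} hold with $G=0$.

\medskip
\emph{Step 4: a semimartingale on the segments.} Let $Y$ be a real Brownian motion started at $0$, and let $\chi^0\equiv1$. For $n\ge1$ define right-continuous processes $\chi^n$ and $Z^n$ as follows.
\begin{itemize}
\item $\chi^n$ starts at $1$. It switches to $0$ when $|Y|$ hits $2y_n$, and back to $1$ when $|Y|$ hits $y_n$.
\item $Z^n$ starts at $0$ and follows $\d Z^n=\chi^n\d Y$. It is reset to $0$ whenever $\chi^n=0$ and $\max(|Y|,|Z^n|)\ge N_ny_n$.
\end{itemize}
While $\chi^n=1$, the difference $Z^n-Y$ is a constant $ky_n$ with $k\in\Z$ and $|k|\le N_n$. While $\chi^n=0$, we have $Z^n\in y_n\Z$ and $|Z^n|<N_ny_n$, and $Z^n=0$ if $|Y|\ge N_ny_n$. Define the uniformly convergent series
\[
\tilde X:=Y+\sum_{n\ge1}\ii u_{n-1}Z^n .
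\]

When $Y\ne0$, let $\nu$ be the largest $n$ with $\chi^n=1$. Then $\chi^n=1$ for all $n\le\nu$, and $Z^n=0$ for $n>\nu+1$. Since $u_n-u_{n-1}=\ii u_{n-1}$, there is $c\in\cP_\nu$ with $z_c(\tilde X)=Y+\ii Z^{\nu+1}$. Thus $\tilde X\in\Gamma_\nu$. When $Y=0$ we have $\tilde X\in\cK$. In both cases $U(\tilde X)=|Y|$. Every jump of $\tilde X$ runs along a return segment and ends at its midpoint.

We now check that the jumps are summable. Fix a horizon $T$, and drop the index $n$. The occupation density of $Y$ has bounded expectation, so It\^o's formula for $Z^2$ gives
\[
\E\sum_{s\le T}(\Delta Z_s)^2\le\E\int_0^T\chi_s\,\d s\le C_T\,y .
\]
Hence the expected number of jumps with $|\Delta Z|\ge Ny$ is at most $C_T/(N^2y)$. Every other jump completes an upcrossing of $[y,Ny]$ by $|Y|$. By Doob's inequality, the expected number of these is at most $C_T/(Ny)$. The Cauchy--Schwarz inequality gives $\E\sum_{s\le T}|\Delta Z_s|\le C_TN^{-1/2}$.

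Since $\sum_n|u_{n-1}|(N_n^{-1/2}+y_n^{1/2})<\infty$, we may sum over $n$ and obtain
\[
\tilde X_s=\int_0^su_\nu\,\d Y+\sum_{r\le s}\Delta\tilde X_r,\qquad\sum_{r\le s}|\Delta\tilde X_r|<\infty .
\]

\medskip
\emph{Step 5: the time change.} Define
\[
\theta(s):=\int_0^s\frac{|u_{\nu_r}|^2}{|\sigma(\tilde X_r)|^2}\,\d r+\sum_{r\le s}|\Delta\tilde X_r| .
\]
For $n\ge1$ the interval $[y_{n+1},2y_n]$ contains five points of $\cY$, including its endpoints. So the expected contribution of $\{\nu=n\}$ to the integral up to time $T$ is at most
\[
C_T2^n\int_{y_{n+1}}^{2y_n}\frac{\d a}{h(\rho_n\wedge\dist(a,\cY))^2}\le C_T2^n\Big(\frac{2y_n}{h(\rho_n)^2}+10\,I(\rho_n)\Big)\le C_T'2^{-n}.
\]
The contribution of $\{\nu=0\}$ is finite for the same reason. Thus $\theta$ is finite and strictly increasing. It tends to infinity because $\sigma$ is bounded. Its inverse $\tau(t):=\inf\{s:\theta(s)>t\}$ is continuous and unbounded.

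For each jump time $s$, let $X$ move from $\tilde X_{s-}$ to $\tilde X_s$ at unit speed during $[\theta(s-),\theta(s)]$. At all other times let $X_t:=\tilde X_{\tau(t)}$. The set $\{r:|Y_r|\in\cY\}$ has measure zero. Hence $X$ spends no time in $\cK$, and it spends time on return segments only during the inserted intervals. Therefore
\[
X_t=\int_0^{\tau(t)}u_\nu\,\d Y+\int_0^t\alpha(X_r)\,\d r .
\]
In the time-changed filtration, the first term is a continuous local martingale with bracket $\int_0^t\sigma\sigma^\top(X_r)\d r$. By \cite[Prop.\ 5.4.6]{KS}, $X$ is a weak solution of \eqref{sde} with $A\equiv0$ on an extension of the probability space.

The function $U$ is constant on each return segment, so $U(X_t)=|Y_{\tau(t)}|$. Both $\alpha\cdot\nabla U$ and $\cA U$ vanish along the path for a.e.\ $t$. If \eqref{ito} held, $|Y_{\tau(\cdot)}|$ would be a non-negative local martingale started at $0$, hence identically zero. This is false, because $\tau$ is continuous and unbounded.\qed

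\end{document}
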